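\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj}{Varchenko's conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\ord}{ord}

\title{Varchenko's conjecture in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note concerns a counting problem raised by Varchenko \cite{Va}. Let $f_1,\dots,f_N$ be nowhere vanishing regular functions on a smooth variety $Y$ of dimension $n$. The critical points of the product $\phi_\lambda=\prod f_i^{\lambda_i}$ are the zeros of the $1$-form
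\[
\omega_\lambda=\sum_{i=1}^N\lambda_i\,\frac{df_i}{f_i}.
\]
We write $e(Y)=(-1)^n\chi(Y)$ for the signed Euler characteristic, and $f=(f_1,\dots,f_N)$ for the map from $Y$ to the torus $T=\Gm^N$.

\begin{conj}
Let $Y$ be the complement of an essential arrangement of hyperplanes $\{f_i=0\}$ in $\mathbb C^n$, and let $\lambda$ be general. Then
\begin{enumerate}
\item $\phi_\lambda$ has finitely many critical points in $Y$;
\item each of them is nondegenerate;
\item there are exactly $e(Y)$ of them.
\end{enumerate}
\end{conj}

Varchenko proved this for real arrangements, and Orlik and Terao \cite{OT} proved it in general. Silvotti \cite{Si} replaced the arrangement by any hypersurface in a complex projective manifold. He deduced (3) from (2), provided that $\phi_\lambda$ has nonzero order along every boundary component of a normal crossing resolution; see also \cite{CHKS}. By the work of Franecki and Kapranov \cite{FK} and of Huh \cite{Hu}, all three assertions hold whenever $f$ is a closed embedding. Finite maps $f$ are discussed in \cite[Section 8]{SS}, special exponents in \cite{SV}, and singular varieties in \cite{BW}.

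These results are all over $\mathbb C$, although the three assertions make sense over any field. The proofs of Silvotti and Huh use resolution of singularities, and the fact that a nonzero order of vanishing gives a nonzero residue. Huh obtains (2) from generic smoothness. In characteristic $p$ the first of these tools is not known and the other two fail. When a normal crossing compactification with nonzero residues happens to exist, as it does for arrangements, Silvotti's Chern class computation needs no change. We shall not assume that there is one.

For embeddings, we show that (1) and (2) hold in every characteristic. Assertion (3) always holds as an inequality. It holds as an equality once $p$ exceeds an explicit bound, and that bound has the right order of magnitude.

\medskip

From now on $k$ is an algebraically closed field of characteristic $p\ge0$, the variety $Y$ is smooth and affine of pure dimension $n\ge1$ over $k$, and $\lambda$ lies in $\Lambda=k^N$. Euler characteristics are taken in $\ell$-adic cohomology with compact supports; they do not depend on the prime $\ell\ne p$. The \emph{multiplicity} of an isolated critical point is the length of the zero scheme of $\omega_\lambda$ there. The point is \emph{nondegenerate} if its multiplicity is one. We put
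\[
\nu(\lambda)=\text{the number of isolated critical points, counted with multiplicity.}
\]

Section 2 contains the proof of the following preliminary result.

\begin{proposition}\label{nondeg}
Suppose that the forms $df_i/f_i$ span every cotangent space of $Y$. Then, in any characteristic, the critical points are finite in number and nondegenerate for all $\lambda$ in a dense open subset of $\Lambda$.
\end{proposition}

Our first theorem places no condition on $p$, on $\lambda$, or on a compactification.

\begin{theorem}\label{upper}
Suppose that $f\colon Y\to T$ has finite fibres. Then
\[
\nu(\lambda)\le(-1)^n\chi(Y)\qquad\text{for every }\lambda\in\Lambda .
\]
\end{theorem}

For the second theorem, choose a closed embedding $Y\subset\A^M$ for which all the $f_i$ and $1/f_i$ are among the coordinates. Let $\delta$ be the degree of $Y$. Let $Y_j$ be the section of $Y$ by a general affine subspace of codimension $j$, and set
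\[
e_j=e(Y_j),\qquad E=\max(e_1,\dots,e_n).
\]

\begin{theorem}\label{equal}
Suppose that $f\colon Y\to T$ is finite, and that $p=0$ or $p\ge E+2$. Let $A\subset\Lambda$ be the union of the hyperplanes
\[
\tau_1\lambda_1+\dots+\tau_N\lambda_N=0,\qquad \tau\in\Z^N,\quad 0<\max|\tau_i|\le E .
\]
Then for every $\lambda\notin A$ the critical set is finite, and
\[
\nu(\lambda)=(-1)^n\chi(Y).
\]
If $p=0$ or $p\ge\delta^n+2$, then $E\le\delta^n$, so the hypothesis on $p$ is satisfied.
\end{theorem}

\begin{remark}
If $f$ is a closed embedding and $p\ge\delta^n+2$, then Proposition \ref{nondeg} and Theorem \ref{equal} give all three assertions of the conjecture. For $p=0$ this recovers Huh's theorem, with an explicit set $A$ and without resolution of singularities. For $p>0$ the results are, to our knowledge, new. Theorem \ref{upper} needs some condition on $f$: for $Y=(\PP^1-\{0,1,\infty\})\times\A^1$ the right side is $-1$.
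\end{remark}

\begin{remark}
Section 4 extends Theorem \ref{upper} to perverse sheaves on $T$, and hence to singular varieties.
\end{remark}

Two examples show how equality can fail. We do not know a necessary and sufficient condition for equality when $p$ is small and $n\ge2$.

\begin{example}
Let $Y$ be a connected curve and suppose that $\omega_\lambda\neq0$. Then
\[
e(Y)-\nu(\lambda)=\sum_s\,(1+\ord_s\omega_\lambda),
\]
where $s$ runs over the punctures. Every term is nonnegative, and the term at $s$ vanishes exactly when $\sum\lambda_i\ord_sf_i\ne0$ in $k$. So equality fails for all $\lambda$ if $p$ divides every $\ord_sf_i$ at some puncture. In higher dimension the analogous boundary terms are excess intersection numbers, and their sign is not evident even when a resolution exists.
\end{example}

\begin{example}\label{sharp}
Fix any prime $p$ and any $n\ge1$. Let $b$ be the least integer with $b^n>p$, and write $p=\sum_{i=1}^nc_ib^{i-1}$ with $0\le c_i<b$. Consider the monomials
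\[
M_i=x_{i+1}x_i^{-b}\quad(1\le i<n),\qquad M_n=x_1^{c_1}\cdots x_n^{c_n},
\]
and the smooth hypersurface
\[
Y=\{x_{n+1}=1+M_1+\dots+M_n\}\subset\Gm^{n+1},\qquad f_i=x_i .
\]
The exponents of the $M_i$ span a sublattice of index $p$ in $\Z^n$, so $(M_1,\dots,M_n)$ is a purely inseparable isogeny of $\Gm^n$. It maps $Y$ by a universal homeomorphism onto the complement of $n+2$ general hyperplanes in $\PP^n$. Hence $e(Y)=1$.

The vector field $\xi=\sum_{i\le n}b^{i-1}x_i\,\partial/\partial x_i$ kills every $M_i$. It is therefore tangent to $Y$, and $\omega_\lambda(\xi)=\sum_{i\le n}b^{i-1}\lambda_i$. So for general $\lambda$ there is no critical point at all.

In the coordinates $x_i^{\pm1}$, the variety $Y$ is cut out by $n+1$ quadrics and one equation of degree at most $nb$. Thus $\delta\le2^{n+1}nb\le2^{n+2}n\,p^{1/n}$. Assertion (3) therefore fails in every positive characteristic and every dimension, for a variety with
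\[
p\ge(2^{n+2}n)^{-n}\,\delta^n .
\]
In each dimension, the bound $\delta^n+2$ of Theorem \ref{equal} is optimal up to a constant factor.
\end{example}

\section{Preliminaries on the critical scheme}

Let $Z\subset Y\times\Lambda$ be the closed subscheme defined by $\omega_\lambda(y)=0$, and let $\pi\colon Z\to\Lambda$ be the projection. Let $Z^\circ\subset Z$ be the open set of points that are isolated in their fibres. Locally $Z$ is given by $n$ equations. Hence $Z^\circ$ is a local complete intersection of pure dimension $N$, possibly empty, and it is flat and quasi-finite over $\Lambda$. Write its fundamental cycle as $\sum m_W[W]$ and put
\begin{equation}\label{defd}
d=\sum_Wm_W\deg(\pi|_W).
\end{equation}

\begin{lemma}\label{semi}
We have $\nu(\lambda)\le d$ for every $\lambda$, with equality for general $\lambda$.
\end{lemma}

\begin{proof}
The number $\nu(\lambda)$ is the length of the fibre of $Z^\circ$ over $\lambda$, and $d$ is the length of the generic fibre. Over the henselization of $\Lambda$ at $\lambda$, the scheme $Z^\circ$ has an open and closed finite part containing the closed fibre. This part is flat of rank $\nu(\lambda)$, so it contributes $\nu(\lambda)$ to $d$.
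\end{proof}

We now prove Proposition \ref{nondeg}. Its additive analogue is false. On the curve $y=x^{p+1}$, the function $ux+vy$ has differential $(u+vx^p)\,dx$, whose zero has multiplicity $p$. Logarithmic forms behave better because of a classical identity of Jacobson and Hochschild.

\begin{proof}[Proof of Proposition \ref{nondeg}]
We may assume that $Y$ is connected. Then $Z$ is a vector bundle over $Y$, so it is smooth and irreducible of dimension $N$. We must show that $\pi$ is generically \'etale or not dominant. For $p=0$ this is clear, so let $p>0$.

Put $F=k(Z)$. Let $\mathcal D$ be the space of $k$-derivations of $F$ that kill every $\lambda_i$, and let
\[
R=\Bigl\{a\in F^N:\ \sum a_i\,d\lambda_i=0\ \text{ in }\Omega^1_{F/k}\Bigr\}.
\]
Both are $F$-vector spaces of dimension $N-\operatorname{rank}(d\lambda_1,\dots,d\lambda_N)$. If they are zero, then $\pi$ is generically \'etale. Suppose that they are not.

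By the definition of $Z$,
\begin{equation}\label{liouville}
\sum\lambda_i\,\frac{df_i}{f_i}=0\quad\text{in }\Omega^1_{F/k}.
\end{equation}
For $v\in\mathcal D$ put $a(v)=(vf_i/f_i)_i\in F^N$. Differentiating \eqref{liouville} and contracting with $v$ shows that $a(v)\in R$. The map $a\colon\mathcal D\to R$ is injective, because the $df_i$ and $d\lambda_i$ span $\Omega^1_{F/k}$. It is therefore bijective.

Let $v\in\mathcal D$. Then $v^p\in\mathcal D$. Taking the Lie derivative of $\sum a_i\,d\lambda_i=0$ shows that $R$ is stable under $v$, applied to each coordinate. Put $a_i=vf_i/f_i$. As operators on $F$ we have $f_i^{-1}\circ v\circ f_i=v+a_i$, and Jacobson's formula gives $(v+a_i)^p=v^p+a_i^p+v^{p-1}(a_i)$. Applying both sides to $1$, we get
\[
a_i^p=\frac{v^pf_i}{f_i}-v^{p-1}(a_i).
\]
So $R$ is stable under raising all coordinates to the $p$-th power.

The reduced row echelon basis of $R$ is then fixed by this operation, and so has entries in $\mathbb F_p$. Let $\tau=a(v)$ be a vector of this basis. Contracting \eqref{liouville} with $v$ gives $\sum\tau_i\lambda_i=0$ in $F$. Thus $\pi(Z)$ lies in a hyperplane.
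\end{proof}

\section{The conductor formula on Kummer covers\\ (Proof of Theorem \ref{upper})}

In characteristic $p$ the form $\omega_\lambda$ is in general neither the differential nor the logarithmic differential of a function, even locally. So vanishing cycles cannot be applied to it directly. We use instead the function $\sum u_if_i^{1/m}$ on a cover of degree $m^N$. It has at least about $m^Nd$ critical points, while its fibres have Euler characteristic $O(m^{N-1})$. Such towers of covers have also been used to study perverse sheaves on abelian varieties; see for instance \cite{RS}.

Fix a prime $\ell\ne p$ and a generator of $\Z_\ell(1)$. For $a\in1+\ell\Z_\ell$, let $\cL_a$ be the lisse $\Ql$-sheaf of rank one on $\Gm$ on which this generator acts by $a$. A \emph{Kummer sheaf} on $T$ is a sheaf $\cL=\cL_{a_1}\boxtimes\dots\boxtimes\cL_{a_N}$. Its pullbacks are also denoted by $\cL$.

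The Euler characteristic of an $\ell$-adic complex depends only on its reduction modulo $\ell$. Hence it is unchanged by twisting with $\cL$. It is also multiplied by the degree in an \'etale Galois cover whose group is an $\ell$-group, since the regular representation is unipotent modulo $\ell$.

The next lemma is a form of the generic vanishing theorem of Gabber and Loeser \cite[Section 2.3]{GL}. We recall the proof because we need the coefficient field to be $\Ql$.

\begin{lemma}\label{twist}
Let $K$ be a perverse $\Ql$-sheaf on $S\times T$, and let $q$ be the projection to $S$. There is a Kummer sheaf $\cL$ such that $Rq_!(K\otimes\cL)$ is perverse. One $\cL$ can be chosen for finitely many pairs $(S,K)$ at once.
\end{lemma}

\begin{proof}
We push forward one coordinate at a time. It is then enough to show that, for $N=1$, all but finitely many $a$ will do. Let $u\colon S\times\Gm\to S\times\PP^1$ be the inclusion. Along $S\times\{0,\infty\}$, the complex $Ru_*(K\otimes\cL_a)$ is the cohomology of the inertia group with coefficients in the nearby cycles of $K$, twisted by $a^{\pm1}$. Taking invariants under the kernel of the map from inertia to $\Z_\ell(1)$ is exact. The generator has finitely many eigenvalues on the resulting constructible sheaves. So $u_!(K\otimes\cL_a)=Ru_*(K\otimes\cL_a)$ for all but finitely many $a$. For these $a$ we have $Rq_!(K\otimes\cL_a)=Rq_*(K\otimes\cL_a)$, which is perverse by Artin's theorem \cite[4.1.1, 4.1.2]{BBD}.
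\end{proof}

We shall use two classical formulas. Write $\Phi_t$ for vanishing cycles over $t\in\A^1(k)$, and $\eta$ for a geometric generic point of $\A^1$. Let $\Sw$ be the Swan conductor and $\dimtot=\dim+\Sw$; both are extended to complexes as alternating sums. The Grothendieck--Ogg--Shafarevich formula \cite[2.2.1.2]{La} for a constructible complex $G$ on $\A^1$ reads
\begin{equation}\label{gos}
\chi(\A^1,G)-\chi(G_\eta)=-\sum_t\dimtot\Phi_t(G)-\Sw_\infty(G_\eta).
\end{equation}
Next let $g$ be a function on a smooth variety of dimension $n$, and let $y$ be an isolated zero of $dg$, of multiplicity $\mu_y$. Deligne's Milnor formula \cite[XVI, 2.4]{SGA7} states that
\begin{equation}\label{milnor}
-\dimtot\Phi_{g(y)}(\Ql[n])_y=\mu_y .
\end{equation}
We write $\mu(g)$ for the sum of the $\mu_y$ over all isolated zeros of $dg$.

\begin{lemma}\label{cond}
Let $V$ be smooth and affine of pure dimension $n\ge1$, with a quasi-finite map to $T$. Then $e(V)\ge0$, and for every $g\colon V\to\A^1$,
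\[
\mu(g)\le(-1)^n\bigl(\chi(V)-\chi(V_\eta)\bigr).
\]
\end{lemma}

\begin{proof}
The maps from $V$ to $T$ and to $\A^1\times T$ are affine and quasi-finite. So the direct images of $\Ql[n]$ with compact supports are perverse \cite[4.1.3]{BBD}. Lemma \ref{twist}, with $S$ a point, gives $e(V)\ge0$. With $S=\A^1$ it gives a Kummer sheaf for which $G=Rg_!\cL[n]$ is perverse. Then $G_\eta$ and all $\Phi_t(G)$ are concentrated in degree $-1$, so every term on the right of \eqref{gos} is nonnegative. The left side is $(-1)^n(\chi(V)-\chi(V_\eta))$.

Choose an open immersion $u\colon V\to\overline V$ with $\overline V$ proper over $\A^1$. Then
\[
\Phi_t(G)=R\Gamma\bigl(\overline V_t,\Phi_t(u_!\cL[n])\bigr).
\]
Near an isolated zero $y\in V_t$ of $dg$, the complex $\Phi_t(u_!\cL[n])$ is supported at $y$. The stalks at these points therefore form a direct summand of $\Phi_t(G)$, as representations of inertia. By \eqref{milnor}, they contribute $\mu(g)$ in total to the right side of \eqref{gos}.
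\end{proof}

In the rest of this section $m$ runs over the powers of $\ell$. For a variety $V$ with a map $f\colon V\to T$, put
\[
V[m]=\{(x,y)\in V\times T:\ y_i^m=f_i(x)\text{ for all }i\}.
\]
For a hyperplane $H\subset\A^N$, let $V[m]_H$ be the locus where $y\in H$.

\begin{lemma}\label{fibre}
Let $V$ be any variety with a quasi-finite map to $T$. There is a constant $c$ such that
\[
|\chi(V[m]_H)|\le c\,m^{N-1}
\]
for all $m$ and all affine hyperplanes $H$, defined over any algebraically closed extension of $k$.
\end{lemma}

\begin{proof}
By additivity and noetherian induction we may assume that $V$ is integral, and we may shrink it. Choose a nonzero $z\in k(V)$ generating the maximal separable subextension of $k(V)$ over the function field of the image of $V$ in $T$. After shrinking, $(f,z)$ is a universal homeomorphism onto a locally closed subvariety of $T\times\Gm$. So we may assume that $V$ is such a subvariety.

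Adjoining an $m$-th root of $z$ multiplies $\chi(V[m]_H)$ by $m$. The resulting cover lies in $H\times\A^1\cong\A^N$. It is the difference of two nested closed sets, each defined by a bounded number of equations of degree $O(m)$. By a theorem of Adolphson and Sperber \cite{AS}, in the form given in \cite{Ka}, a closed subset of $\A^N$ defined by $r$ equations of degree at most $D$ has Euler characteristic at most $2^r(r+1+rD)^N$ in absolute value. Hence $m\,\chi(V[m]_H)=O(m^N)$.
\end{proof}

\begin{lemma}\label{degree}
Let $W$ be an integral variety of dimension $N$, and let $\lambda_i,f_i$ $(1\le i\le N)$ be nonzero rational functions on $W$. Consider the rational maps $\pi=(\lambda_i)_i$ and $h_m=(\lambda_i^m/f_i)_i$ to $\A^N$. Then
\[
\deg h_m\ge m^N\deg\pi-O(m^{N-1}),
\]
where a map that is not dominant has degree zero.
\end{lemma}

\begin{proof}
Fix a projective model of $W$ on which the $\lambda_i$ and $f_i$ are morphisms to $\PP^1$. For each $m$, dominate it by a normal projective model on which the $\lambda_i^m/f_i$ are morphisms too. Write $(\,\cdot\,)_\infty$ for the polar divisor, and put
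\[
A_i=(\lambda_i)_\infty,\qquad B_i=(f_i)_\infty+(1/f_i)_\infty,\qquad D_i=(\lambda_i^m/f_i)_\infty .
\]
These divisors are nef, and
\[
mA_i\le D_i+B_i,\qquad D_i\le mA_i+B_i,\qquad\prod A_i=\deg\pi,\qquad\prod D_i=\deg h_m .
\]
Intersection numbers of nef divisors are monotone in each factor. Therefore
\[
m^N\deg\pi\le\prod_i(D_i+B_i)\le\deg h_m+\sum_{I\ne\emptyset}\ \prod_{i\in I}B_i\prod_{i\notin I}(mA_i+B_i).
\]
By the projection formula, the intersection numbers of the $A_i$ and $B_i$ do not depend on $m$. So the last sum is $O(m^{N-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{semi} it is enough to show that $d\le e(Y)$. The variety $Y[m]$ is smooth and affine, it is quasi-finite over $T$, and $e(Y[m])=m^Ne(Y)$. For $u\in T$ consider the function $g=\sum u_iy_i$ on $Y[m]$. We have
\[
dg=\frac1m\sum u_iy_i\,\frac{df_i}{f_i}.
\]
Since $Y[m]$ is \'etale over $Y$, the substitution $\lambda_i=u_iy_i$ identifies the zero scheme of $dg$ with the fibre of
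\[
h_m=(\lambda_i^m/f_i)_i\colon Z\to\A^N
\]
over the point $(u_i^m)_i$. Take $u$ general. The part of this fibre in the open set $Z^\circ$ is then finite, of length $\sum m_W\deg(h_m|_W)$. By Lemma \ref{degree} and \eqref{defd},
\[
\mu(g)\ge m^Nd-O(m^{N-1}).
\]
On the other hand, Lemmas \ref{cond} and \ref{fibre} give
\[
\mu(g)\le m^Ne(Y)+O(m^{N-1}).
\]
Divide by $m^N$ and let $m\to\infty$.
\end{proof}

\section{Variants}

Let $K$ be a perverse $\Ql$-sheaf on $T$. Choose a torsion-free perverse $\Z_\ell$-model of $K$. Its reduction $\overline K$ modulo $\ell$ is perverse. The forms $dx_i/x_i$ identify the cotangent bundle of $T$ with $T\times\Lambda$.

By Beilinson \cite{Be}, the singular support of $\overline K$ is a closed conic subset of $T\times\Lambda$ of pure dimension $N$. Saito \cite[Theorem 5.9, Proposition 5.14]{Sa} attaches to $\overline K$ an effective cycle $CC(K)=\sum m_W[W]$ supported on it. This cycle is compatible with \'etale pullback. At an isolated intersection of $dg$ with the singular support, $-\dimtot\Phi(K)$ equals the intersection multiplicity of $dg$ with $CC(K)$.

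Over $\mathbb C$, Franecki and Kapranov \cite{FK} proved that the degree of $CC(K)$ over $\Lambda$ equals $\chi(T,K)$. Example \ref{sharp} shows that this is false in characteristic $p$. One inequality survives.

\begin{theorem}\label{perv}
In any characteristic, $\sum_Wm_W\deg(W\to\Lambda)\le\chi(T,K)$.
\end{theorem}

\begin{proof}
Let $K_m$ be the pullback of $K$ to $T[m]\cong T$, and let $g=\sum u_iy_i$ with $u$ general. As above, the intersection of $dg$ with the pullback of the conic set $W$ is a general fibre of $h_m|_W$. So $dg$ meets the singular support in finitely many points, and its intersection number with $CC(K_m)$ is $\sum m_W\deg(h_m|_W)$. The proof of Lemma \ref{cond}, with Saito's formula in place of \eqref{milnor}, gives
\[
\sum m_W\deg(h_m|_W)\le m^N\chi(T,K)-\chi(T[m]_H,K_m),\qquad H=\{g=\eta\}.
\]
Apply Lemma \ref{degree} to those $W$ that dominate $\Lambda$, and discard the others. It remains to show that the last term is $O(m^{N-1})$.

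After reducing modulo $\ell$ and stratifying, it suffices to treat a lisse $\mathbb F_\ell$-sheaf $\mathcal F$ on a locally closed set $V\subset T$. Let $V'\to V$ be a Galois cover, with group $\Gamma$, that trivializes $\mathcal F$. For a variety $B$ over $V$ put $B'=B\times_VV'$. By \cite[Section 2]{Il},
\[
\chi(B,\mathcal F)=\frac1{|\Gamma|}\sum_\sigma\operatorname{Tr}\bigl(\sigma,H_c^*(B',\Ql)\bigr)\operatorname{Br}(\sigma,\mathcal F).
\]
Here $\sigma$ runs over the elements of order prime to $\ell$, $\operatorname{Br}$ is the Brauer trace, and the alternating traces on cohomology are integers.

Being integers, these traces depend only on the cyclic group that $\sigma$ generates. Their mean over a cyclic subgroup $C$ is $\chi(B'/C)$. By M\"obius inversion, $\chi(B,\mathcal F)$ is a linear combination of the $\chi(B'/C)$, with coefficients independent of $B$. Take $B=V[m]_H$ and apply Lemma \ref{fibre} to the varieties $V'/C$.
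\end{proof}

The characteristic cycle of an intersection complex contains the conormal variety of its support with multiplicity one. With Lemma \ref{semi}, whose proof does not use that $Y$ is affine, this extends the bound of Budur and Wang \cite{BW} to all characteristics.

\begin{corollary}
Let $X\subset T$ be a closed irreducible subvariety, possibly singular. For every $\lambda$, the number of isolated zeros of $\omega_\lambda$ on the smooth locus of $X$, counted with multiplicity, is at most $\chi(X,IC_X)$.
\end{corollary}

\section{Polar varieties\\ (Proof of Theorem \ref{equal})}

We compare $\omega_\lambda$ with the differential of a general linear function. Over $\mathbb C$, the critical points of such a function are counted by the method of polar varieties; see \cite{DP,STV}. Here we project one dimension at a time. At each step only the ramification at the generic point of a hyperplane at infinity matters, and it is tame because the ranks and degrees involved are less than $p$.

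Let $U_n\supset\dots\supset U_1\supset U_0=0$ be a flag of spaces of linear forms on $\A^M$, with $\dim U_j=j$. A basis $g_1,\dots,g_j$ of $U_j$ defines a map
\[
\pi_j\colon Y\to\A^j\subset\PP^j .
\]
Let $H_j\subset\PP^j$ be the hyperplane at infinity. Let $K_j\subset\PP^M$ be the centre of the projection, that is, the set of points at infinity where all forms of $U_j$ vanish.

We choose $U_n$ first, then $U_{n-1}$, and so on. To choose $U_{j-1}$ in $U_j$ is to choose the point $c_j\in H_j$ at which the forms of $U_{j-1}$ vanish. The flag is \emph{general} if $U_n$ and the successive points $c_j$ lie in suitable dense open sets, each of which may depend on the earlier choices. Finitely many requirements of this kind can be met simultaneously. A general flag has the following properties.
\begin{enumerate}
\item[(a)] The closure of $Y$ in $\PP^M$ misses $K_n$, so $\pi_n$ is finite.
\item[(b)] The geometric generic fibre of $\pi_j$ is smooth, with signed Euler characteristic $e_j$.
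\item[(c)] If $g$ spans $U_1$, then $dg$ has finitely many zeros on $Y$.
\end{enumerate}
Property (b) follows from Bertini's theorem for linear sections, which holds in every characteristic. Property (c) holds because the pairs $(y,g)$ with $g$ linear and $dg(y)=0$ form a variety of dimension $M$.

\begin{lemma}\label{linear}
Suppose that $p=0$ or $p\ge E+2$. For a general flag, a generator $g$ of $U_1$ satisfies
\[
\mu(g)=e(Y)+e_1 .
\]
\end{lemma}

\begin{proof}
If $p>0$, use Dirichlet's theorem to choose $\ell$ to be a primitive root modulo $p$. For each $j$ consider the universal projection
\[
(g_1,\dots,g_j,y)\longmapsto\bigl(g_1,\dots,g_j,\,g_1(y),\dots,g_j(y)\bigr),
\]
where the $g_i$ run over all linear forms and $y\in Y$. Combined with $f$, it is a finite map. By Lemma \ref{twist}, there is one Kummer sheaf $\cL$ whose direct images with compact supports under all these projections are perverse up to shift. They are then generically lisse and concentrated in one degree. By base change, for a general flag the complex
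\[
G_j=R\pi_{j!}\cL[n]
\]
is, on a dense open subset of $\A^j$, a lisse sheaf of rank $e_j$ placed in one degree.

This sheaf is tamely ramified along $H_j$. Indeed, wild inertia acts on it through a finite $p$-group. The $p$-th cyclotomic polynomial is irreducible over $\Ql$, so an element of order $p$ could occur only if $e_j\ge p-1$. (This is a standard argument; compare \cite{ST}.) In particular $\Sw_\infty(G_1)=0$. For general $c_j$, the complex $G_j$ is lisse on the complement of $H_j$ in a neighbourhood of $c_j$.

Take a basis $g=g_1,\dots,g_n$ adapted to the flag, and form all vanishing cycles with respect to $g_1$. For $j\ge2$ let $q\colon\A^j\to\A^{j-1}$ be the projection, so that $G_{j-1}=Rq_!G_j$. Compactify $q$ by the inclusion $u\colon\A^j\to\A^{j-1}\times\PP^1$.

The identity of $\A^j$ extends to a morphism $\A^{j-1}\times\PP^1\to\PP^j$. It contracts $\Sigma=\A^{j-1}\times\{\infty\}$ to $c_j$ and pulls $H_j$ back to $\Sigma$. By Abhyankar's lemma, $G_j$ is lisse and tame on the complement of $\Sigma$ in a neighbourhood of $\Sigma$. Since $\Sigma$ is smooth over the $g_1$-line, the complex $u_!G_j$ has no vanishing cycles along $\Sigma$ \cite[XIII, 2.1.11]{SGA7}. Proper base change now gives
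\[
\Phi_t(G_{j-1})=Rq_!\,\Phi_t(G_j).
\]
As $\pi_n$ is finite, it follows that
\[
\Phi_t(G_1)=R\Gamma_c\bigl(Y\cap\{g=t\},\Phi_t(\cL[n])\bigr).
\]
By (c) and \eqref{milnor}, the right side of \eqref{gos} for $G_1$ is $\mu(g)$. The left side is $e(Y)+e_1$.
\end{proof}

Now fix $\lambda\notin A$, and define the polar schemes
\[
P_j=\{(y,g)\in Y\times U_j:\ \omega_\lambda(y)=dg(y)\},\qquad0\le j\le n .
\]
Thus $P_0$ is the critical scheme. Given a basis of $U_j$, we write $g=\sum s_ig_i$ and regard the $s_i$ and $g_i$ as functions on $P_j$. The function
\[
\Theta=g(y)=\sum s_ig_i
\]
does not depend on the basis.

\begin{lemma}\label{polar}
Suppose that $p=0$ or $p\ge E+2$. For a general flag the following statements hold.
\begin{enumerate}
\item[(i)] For $0\le j\le n$, the closure in $\PP^M$ of the image of $P_j$ misses $K_j$.
\item[(ii)] For $1\le j\le n$, the generic fibre of $P_j\to\A^j$ is finite, of length at most $e_j$.
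\item[(iii)] For $1\le j\le n$, let $W$ be a reduced irreducible component of $P_j$ dominating $\A^j$. Then $v(\Theta)=0$ for every valuation $v$ of $k(W)$ lying over the divisor $H_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=n$, statement (i) follows from (a). We assume (i) for some $j\ge1$, and deduce (ii) and (iii) for $j$, and then (i) for $j-1$.

\smallskip\noindent\emph{Step 1.} By (i), the closure of the image of $P_j$ in $Y$ is finite over $\A^j$. By (b), the forms $dg_1,\dots,dg_j$ are independent along the generic fibre of $\pi_j$. So the generic fibre of $P_j$ is the critical scheme of $\omega_\lambda$ on the generic fibre of $\pi_j$, and it is finite. Its length is at most $e_j$. For $j<n$ this is Theorem \ref{upper}, and for $j=n$ it is clear. This proves (ii).

\smallskip\noindent\emph{Step 2.} Let $W$ and $v$ be as in (iii), with $v$ normalized, and let $r$ be the ramification index of $v$ over $H_j$. By (ii), both $r$ and the residue degree are at most $E$. Hence $r\ne0$ in $k$ and the residue extension is separable.

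Every nonzero form in $U_j$ has valuation $-r$. By (i), the centre of $v$ in $\PP^M$ lies outside $K_j$. So the smallest valuation of a coordinate of $\A^M$ is also $-r$. Since the $f_i^{\pm1}$ are coordinates, the vector $\tau=(v(f_i))_i$ satisfies $|\tau_i|\le r\le E$. Moreover $\tau\ne0$, because the coordinates are integral over $k[f_1^{\pm1},\dots,f_N^{\pm1}]$. As $\lambda\notin A$, we conclude that $\sum\tau_i\lambda_i\neq0$.

Put $z_i=g_i/g_j$ for $i<j$. The ramification is tame, so $dg_j/g_j,dz_1,\dots,dz_{j-1}$ is a basis of the module of logarithmic differentials of the valuation ring $\cO_v$. On $W$ we have
\[
\omega_\lambda=\sum_{i\le j}s_i\,dg_i=\Theta\,\frac{dg_j}{g_j}+\sum_{i<j}s_ig_j\,dz_i .
\]
The left side is logarithmic. Hence $\Theta\in\cO_v$, and $s_ig_j\in\cO_v$ for $i<j$. Taking residues gives $\sum\tau_i\lambda_i=-r\,\Theta$ in the residue field, so $v(\Theta)=0$. This proves (iii). Since $s_jg_j=\Theta-\sum_{i<j}z_is_ig_j$, we also find that all the products $s_ig_h$ with $1\le i,h\le j$ lie in $\cO_v$.

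\smallskip\noindent\emph{Step 3.} By Step 2, the functions $1/\Theta$ and $s_ig_h$ on $W$ are integral over the local ring of $\PP^j$ at the generic point of $H_j$. Choose an affine open set $\Omega\subset\PP^j$ meeting $H_j$ with two properties. These functions are integral over $\cO(\Omega)$ for every dominating component $W$, and $\Omega$ misses the images of the other components. The span of the $s_ig_h$ does not depend on the basis of $U_j$. Take $c_j\in\Omega\cap H_j$, and change the basis so that $g_1,\dots,g_{j-1}$ span $U_{j-1}$.

Suppose that (i) fails for $j-1$. Then there is a $k((t))$-point $\gamma$ of $P_{j-1}\subset P_j$ whose limit in $\PP^M$ lies in $K_{j-1}$. The limit is not in $K_j$, so the image of $\gamma$ in $\PP^j$ tends to $c_j$. Hence $\gamma$ lies on a dominating component. Along $\gamma$ the functions $s_ig_j$ are bounded, the $z_i$ tend to zero, and $s_j=0$. Therefore
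\[
\Theta=\sum_{i<j}z_i\,s_ig_j
\]
tends to zero. But the integral equation for $1/\Theta$ gives a relation $1+a_1\Theta+\dots+a_\kappa\Theta^\kappa=0$ with all $a_i\in\cO(\Omega)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Take a flag that is general for both lemmas, and let $g$ span $U_1$. The centre $K_0$ is the whole hyperplane at infinity. So Lemma \ref{polar}(i) shows that the critical scheme $P_0$ is finite.

Consider the scheme
\[
C=\{(y,[a:b])\in Y\times\PP^1:\ a\,\omega_\lambda(y)=b\,dg(y)\},\qquad s=b/a .
\]
Its open part $\{s\ne\infty\}$ is $P_1$. Its fibres over $s=0$ and $s=\infty$ are finite, of lengths $\nu(\lambda)$ and $\mu(g)$. By Lemma \ref{polar}(i), the image of $C$ in $Y$ has dimension at most one. The map $C\to Y$ is injective except over the finitely many common zeros of $\omega_\lambda$ and $dg$. Since $C$ is locally defined by $n$ equations, it is a Cohen--Macaulay curve.

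On the complete normalization of each component of $C$, the divisor of $s$ has degree zero. Add these relations, weighted by the multiplicities of the components. The places centred on $C$ contribute $\nu(\lambda)-\mu(g)$. By Lemma \ref{polar}(i), the other places are exactly the poles of $g$. At these, $v(s)=-v(g)$ by Lemma \ref{polar}(iii), since $\Theta=sg$. So they contribute the degree of $g$ on $C$, which is at most $e_1$ by Lemma \ref{polar}(ii). Using Lemma \ref{linear}, we obtain
\[
\nu(\lambda)\ge\mu(g)-e_1=e(Y).
\]
Theorem \ref{upper} gives the opposite inequality.

It remains to bound $E$. Let $V\subset\A^M$ be smooth and closed, of pure dimension $r\ge1$ and degree $\delta$. Let $g$ be a linear form with finitely many critical points on $V$. We claim that $\mu(g)\le\delta^{r+1}$.

For general linear forms $h_1,\dots,h_r$, the map $(h_1,\dots,h_r,g)\colon V\to\A^{r+1}$ is finite, and it is unramified at each critical point $y$. No other point has the same image as $y$, because $V\cap\{g=g(y)\}$ has dimension $r-1$. So near $y$ the map is an isomorphism onto its image, which is a hypersurface $\{Q=0\}$ of degree at most $\delta$. The zero scheme of $dg$ is given there by
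\[
Q=\partial Q/\partial h_1=\dots=\partial Q/\partial h_r=0 .
\]
B\'ezout's theorem proves the claim.

Now let $p=0$ or $p\ge\delta^n+2$. We show that $e_j\le\delta^{n-j+1}$ by descending induction, starting from $e_n=\delta$. Let $1\le j<n$. The general linear sections of $Y_j$ have signed Euler characteristics $e_{j+1},\dots,e_n$, and by induction these are at most $\delta^n$. So Lemma \ref{linear} applies to $Y_j$. Together with the claim it gives $e_j+e_{j+1}\le\delta^{n-j+1}$. Since $e_{j+1}\ge0$, the induction is complete, and $E\le\delta^n$.
\end{proof}

\end{document}
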